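\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newcounter{item}
\newtheorem{theorem}[item]{Theorem}
\newtheorem{question}[item]{Question}
\newtheorem{lemma}[item]{Lemma}
\newtheorem{cor}[item]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[item]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\tr}{tr}

\title[Absence of eigenvalues for reflection groups]{Absence of eigenvalues for Schr\"odinger operators invariant under a reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an infinite Coxeter group $W$ act properly and cocompactly on a manifold as a reflection group. We prove that for every invariant Riemannian metric and every invariant bounded potential, the Schr\"odinger operator has no $L^2$-eigenfunctions. Unless $W$ is virtually abelian, we also obtain a log-H\"older bound for the density of states. Both statements come from a theorem about regular coverings with a mirror symmetry, which has no hypothesis on the curvature. That theorem also shows that if a closed aspherical manifold has an isometric involution fixing a hypersurface, then the Laplacian of its universal cover has no eigenvalues.
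\end{abstract}
\maketitle

Let $M$ be a closed Riemannian manifold of dimension $n\geq 2$, let $X\to M$ be a connected regular covering with deck group $\Gamma$, and let $V$ be a bounded measurable real function on $M$. Manifolds and group actions will be smooth, but metrics need only have Lipschitz coefficients. Lifting the metric and $V$ gives a self-adjoint operator $H=-\Delta+V$ on $L^2(X)$, called a \emph{periodic Schr\"odinger operator}. The spectral subspace of $H$ for a bounded interval $I$ is a Hilbert $\Gamma$-module of finite von Neumann dimension $\nu(I)$ (see \cite{Atiyah,Luck} for this notion). The measure $\nu$ is the \emph{density of states}, and its atoms are exactly the eigenvalues of $H$. Forms of the following question are discussed in \cite{Sunada,KOS,Kuchment,BMP}.

\begin{question}
\label{q:main}
For which infinite coverings and which operators is $H$ free of eigenvalues?
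\end{question}

On Euclidean space $H$ has no eigenvalues, by the method of Thomas \cite{Thomas}. Variable metrics are much harder. Friedlander \cite{Friedlander} proved that a $\mathbb{Z}^n$-periodic second order elliptic operator on $\mathbb{R}^n$ has absolutely continuous spectrum if it commutes with the reflection $x_1\mapsto -x_1$, and Tikhomirov--Filonov \cite{TF} weakened his smoothness assumptions. Recently Fu--Huang \cite{FH} excluded eigenvalues for generic periodic coefficients on $\mathbb{R}^n$. On the other hand, Kobayashi--Ono--Sunada \cite{KOS} found infinite coverings whose Laplacians do have eigenvalues. When $\Gamma$ is not virtually abelian, the usual Floquet theory is not available, and the results for the Laplacian in \cite{Xavier,DG,BMP} rest on convexity or curvature conditions. For graphs, Nachmias \cite{Nachmias} has shown that the regular tilings of the hyperbolic plane have no $\ell^2$-eigenfunctions.

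We answer Question \ref{q:main} for all operators invariant under a cocompact reflection group. By a \emph{reflection} of $X$ we mean an involution $r$ whose fixed set $X^r$, called its \emph{wall}, is a connected hypersurface separating $X$. The complement of a wall has two components, its \emph{sides}, and $r$ interchanges them. A group of diffeomorphisms which is generated by reflections and acts properly and cocompactly is a finitely generated Coxeter group \cite[Section 10.1]{Davis}. Such a group has a torsion-free normal subgroup $\Gamma$ of finite index, so we are in the setting above.

\begin{theorem}
\label{thm:coxeter}
Let $W$ be an infinite group generated by reflections, acting properly and cocompactly on a connected manifold $X$. For every $W$-invariant metric and every $W$-invariant bounded real potential $V$, the operator $-\Delta+V$ has no eigenvalues on $L^2(X)$. If $W$ is not virtually abelian, then the density of states satisfies \eqref{eq:log} below.
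\end{theorem}

A single reflection is in fact enough. Call a reflection $r$ of $X$ a \emph{mirror} of $H$ if it normalizes $\Gamma$ and preserves both the metric and $V$. Let $W(r)$ be the group generated by the conjugates $\gamma r\gamma^{-1}$, $\gamma\in\Gamma$.

\begin{theorem}
\label{thm:mirror}
Suppose that $H$ has a mirror $r$ which does not centralize $\Gamma$. Then $H$ has no eigenvalues. More precisely, for every $\Lambda>0$ there is a constant $C$ such that
\begin{equation}
\label{eq:loglog}
\nu([\lambda-\eps,\lambda+\eps])\leq \frac{C}{\log\log(1/\eps)}\quad\text{for } |\lambda|\leq\Lambda \text{ and } 0<\eps\leq \tfrac{1}{10}.
\end{equation}
If $W(r)$ is not virtually cyclic, then for every $\Lambda>0$ there are $C,\beta>0$ such that
\begin{equation}
\label{eq:log}
\nu([\lambda-\eps,\lambda+\eps])\leq \frac{C}{(\log(1/\eps))^{\beta}}\quad\text{for } |\lambda|\leq\Lambda \text{ and } 0<\eps\leq \tfrac{1}{10}.
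\end{equation}
\end{theorem}

Thus the absence of eigenvalues in Friedlander's theorem extends, for Schr\"odinger operators, from $\mathbb{Z}^n$ to arbitrary deck groups. We do not exclude singular continuous spectrum, and we prove nothing about operators without a mirror. For universal covers the hypothesis can be read off from $M$.

\begin{cor}
\label{cor:universal}
Let $\sigma$ be an isometric involution of $M$ which preserves $V$, and suppose that its fixed set has a component $\Sigma$ of codimension one. If $\pi_1(\Sigma)\to\pi_1(M)$ is not surjective, then $H$ has no eigenvalues on the universal cover of $M$. This is always the case when $M$ is aspherical.
\end{cor}
\begin{proof}
Let $X$ be the universal cover and let $\widetilde\Sigma$ be a component of the preimage of $\Sigma$. The lift $r$ of $\sigma$ which fixes a point of $\widetilde\Sigma$ is an involution, normalizes $\Gamma$, and fixes $\widetilde\Sigma$ pointwise. As $X$ is simply connected, $\widetilde\Sigma$ separates it. Since $r$ interchanges the two sides, it has no other fixed points, so it is a mirror. If $r$ centralizes $\Gamma$, then $\Gamma$ preserves $\widetilde\Sigma$, which means that $\pi_1(\Sigma)\to\pi_1(M)$ is onto. Hence Theorem \ref{thm:mirror} gives the first assertion.

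Suppose that $X$ is contractible and that $\Gamma$ preserves $\widetilde\Sigma$. A subgroup $\Gamma'$ of index at most two then preserves the closure $P$ of one side. Folding along $\widetilde\Sigma$ retracts $X$ onto $P$, so $P$ is contractible, and $\Gamma'\backslash P\to\Gamma'\backslash X$ is a homotopy equivalence. This is impossible, because $H_n(\,\cdot\,;\mathbb{Z}/2)$ vanishes for the first space and not for the second.
\end{proof}

For example, Corollary \ref{cor:universal} applies to the double of any compact connected Riemannian manifold whose boundary is disconnected, or is connected but does not carry the fundamental group. The doubled metric is Lipschitz, so no condition at the boundary is needed. There is also a consequence for closed manifolds.

\begin{cor}
In the situation of Corollary \ref{cor:universal}, suppose that the metric is smooth. Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be finite index normal subgroups of $\Gamma=\pi_1(M)$ with trivial intersection, and let $m_i(\Lambda)$ be the largest multiplicity of an eigenvalue $\lambda\leq\Lambda$ of $-\Delta$ on $\Gamma_i\backslash X$. Then $m_i(\Lambda)/[\Gamma:\Gamma_i]\to 0$ for every $\Lambda>0$.
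\end{cor}
\begin{proof}
By \cite{Donnelly}, the eigenvalue counting functions divided by $[\Gamma:\Gamma_i]$ converge to $\nu((-\infty,\lambda])$ wherever this function is continuous, which is everywhere. Monotone functions with a continuous pointwise limit converge locally uniformly, so their jumps tend to zero locally uniformly.
\end{proof}

To prove Theorem \ref{thm:mirror}, we cut $X$ along the translates of the wall of $r$. Splitting an eigenfunction into even and odd parts shows that its energy on each piece is zero, whereas the energy is positive on a subspace of finite codimension. This is Friedlander's idea \cite{Friedlander}. Our pieces are in general not compact, so we measure codimension by the von Neumann dimension over the stabilizer of a piece. Cutting along walls and taking dimensions over stabilizers comes from the work on the Singer conjecture in \cite{DO,OS}. We finish by setting a dimension count against quantitative unique continuation, as Bourgain--Klein \cite{BK} do in Euclidean space. Unique continuation is used in the following form.

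\begin{theorem}[{\cite[Theorem 5.1]{ARRV}}]
\label{thm:smallness}
Let $U\subset X$ be a connected, relatively compact open set, let $\omega\subset U$ be open and nonempty, let $K\subset U$ be compact, and let $\Lambda>0$. There are $C>0$ and $\alpha\in(0,1)$ such that if $|\lambda|\leq\Lambda$ and $u\in W^{1,2}(U)$ solves $(-\Delta+V-\lambda)u=f\in L^2(U)$, then
$$\|u\|_{L^2(K)}\leq C\big(\|u\|_{L^2(\omega)}+\|f\|_{L^2(U)}\big)^{\alpha}\big(\|u\|_{L^2(U)}+\|f\|_{L^2(U)}\big)^{1-\alpha}.$$
\end{theorem}

In \cite{ARRV} this is stated on Euclidean domains, for divergence form equations with Lipschitz principal coefficients and a bounded zeroth order term. The version above follows by applying it along finitely many chains of coordinate balls.

\subsection{Walls and chambers.}

Fix a mirror $r$ of $H$, and set
$$G=\Gamma\cup\Gamma r,\qquad R=\{\gamma r\gamma^{-1}\mid\gamma\in\Gamma\}.$$
The group $G$ acts properly and cocompactly on $X$ and commutes with $H$, and $R$ is a conjugacy class of $G$. From now on a wall means the wall of an element of $R$. By properness, the walls form a locally finite family. Distinct elements $s,t\in R$ have disjoint walls, because $st$ is a nontrivial element of $\Gamma$ and so has no fixed point (this observation goes back to \cite{Millson}). A \emph{chamber} is the closure of a component of the complement of the walls.

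Choose a point $x_0$ lying on no wall. For $s\in R$, let $P_s$ be the open side of $X^s$ which does not contain $x_0$. Let $S$ be the set of those $s\in R$ for which $P_s$ is maximal under inclusion, and put
$$Y=X-\bigcup_{s\in S}P_s.$$
Let $A$ be the stabilizer of $Y$ in $G$. For $s\in S$, let $A_s$ be the stabilizer of $X^s$ in $A$.

\begin{lemma}
\label{lemma:chamber}
With this notation, the following hold.
\begin{enumerate}[(i)]
\item $Y$ is a chamber. It is a manifold whose boundary components are the walls $X^s$, $s\in S$.
\item $A$ acts cocompactly on $Y$, with finitely many orbits of boundary components, and $A_s$ acts cocompactly on $X^s$.
\item $W(r)$ is the free product of the groups $\langle s\rangle$, $s\in S$, and $W(r)\cap A=\{1\}$.
\end{enumerate}
In particular, $|S|\geq 2$ if $r$ does not centralize $\Gamma$, and $|S|\geq 3$ if $W(r)$ is not virtually cyclic.
\end{lemma}
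\begin{proof}
(i) Let $s\neq t$ be in $R$. The wall $X^t$ is connected, so it lies in one side of $X^s$. The closure of the other side is connected and misses $X^t$, so it lies in one side of $X^t$. Hence some side of $X^s$ is disjoint from some side of $X^t$. These cannot be the two sides containing $x_0$. So either $P_s$ and $P_t$ have disjoint closures, or the closure of one lies in the other.

A given point lies in only finitely many $P_t$, since the corresponding walls all meet a fixed path from that point to $x_0$. Thus every $P_t$ lies in a maximal one, and the maximal ones have disjoint closures. It follows that $Y$ is a manifold with the stated boundary and that its interior meets no wall. If $Y$ were a disjoint union of two nonempty closed sets, we could disconnect $X$ by attaching each $P_s$, $s\in S$, to the set containing $X^s$. So $Y$ is connected, and it is a chamber.

(ii) If a group acts cocompactly and permutes a locally finite family of closed sets, then the stabilizer of each member acts cocompactly on that member. Apply this to $G$ and the chambers, and then to $A$ and the components of $\partial Y$. Only finitely many of these components meet a compact subset of $Y$, so they form finitely many orbits.

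(iii) An element $s\in S$ carries the interior of $Y$, as well as every $P_t$ with $t\in S-\{s\}$, into $P_s$. Therefore a nonempty word $s_1\cdots s_k$ in $S$ with $s_i\neq s_{i+1}$ carries the interior of $Y$ into $P_{s_1}$. This shows that $\langle S\rangle$ is the stated free product and meets $A$ trivially. The union of the chambers $wY$, $w\in\langle S\rangle$, is closed by local finiteness. It is open because $Y\cup sY$ is a neighborhood of $X^s$. So it is all of $X$, and every wall has the form $wX^s$ with $w\in\langle S\rangle$ and $s\in S$. Hence $R\subset\langle S\rangle$.

Finally, if $|S|=1$ then $R=\{r\}$, and if $|S|=2$ then $W(r)$ is infinite dihedral.
\end{proof}

\subsection{Densities of subspaces.}

Fix $\Lambda>0$. Let $|\lambda|\leq\Lambda$ and $0<\eps\leq 1$, and let $\E$ be the spectral subspace of $H$ for $[\lambda-\eps,\lambda+\eps]$. Since $H$ is real, we may and do work with real functions. The space $\E$ is $G$-invariant, and
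\begin{equation}
\label{eq:almost}
(H-\lambda)u\in\E\quad\text{and}\quad\|(H-\lambda)u\|\leq\eps\|u\|\quad\text{for } u\in\E,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(X)$. The letter $C$ denotes constants which may depend on the covering, the operator, the mirror and $\Lambda$. They never depend on $\lambda$, on $\eps$, or on the choice of a subspace of $\E$.

\begin{lemma}
\label{lemma:elliptic}
Every $u\in\E$ is of class $C^1$, and
$$\|u\|_{W^{2,2}(X)}+\sup_X|u|+\sup_X|\nabla u|\leq C\|u\|.$$
\end{lemma}
\begin{proof}
The principal coefficients of $H$ are Lipschitz and $V$ is bounded, so interior $W^{2,q}$ regularity and estimates hold for $2\leq q<\infty$ \cite[Chapters 8 and 9]{GT}. By cocompactness they hold uniformly on $X$. Summing the estimates for $q=2$ over an invariant cover of bounded multiplicity gives the first bound.

Suppose that for some $q\geq2$, every $u\in\E$ has $L^q$-norm at most $C\|u\|$ on each unit ball. By \eqref{eq:almost} the same is true of $Hu$, so the $W^{2,q}$-norm of $u$ on each unit ball is at most $C\|u\|$. Starting from $q=2$, the Sobolev embedding lets us reach some $q>n$ in finitely many steps. For such $q$ we have $W^{2,q}\subset C^1$.
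\end{proof}

Let $F$ be a closed subspace of $\E$ with orthonormal basis $(u_j)$, and write $f_j=(H-\lambda)u_j$. Define two functions and a vector field on $X$ by
$$\rho_F=\sum_j u_j^2,\qquad e_F=\sum_j|\nabla u_j|^2,\qquad J_F=\sum_j u_j\nabla u_j.$$
If $\phi$ and $\psi$ are bounded functionals on $F$, then $\sum_j\phi(u_j)\psi(u_j)$ converges absolutely to their inner product in $F^*$. By Lemma \ref{lemma:elliptic}, this applies to the values and first derivatives at a point. Hence the three sums are independent of the basis, additive over orthogonal direct sums, and invariant under any subgroup of $G$ which preserves $F$. Moreover,
\begin{equation}
\label{eq:sup}
\rho_F(x)=\sup\{u(x)^2\mid u\in F,\ \|u\|\leq1\},
\end{equation}
and, using \eqref{eq:almost} for the last inequality,
\begin{equation}
\label{eq:bounds}
\rho_F\leq C,\qquad e_F\leq C,\qquad |J_F|\leq(\rho_Fe_F)^{1/2},\qquad \sum_jf_j^2\leq C\eps^2.
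\end{equation}
These bounds justify summing over $j$ inside integrals over compact sets.

Let $B$ be a subgroup of $G$ and let $Z$ be a $B$-invariant submanifold of $X$, with its Riemannian measure. For a $B$-invariant function $h$ on $Z$ we write
$$\int_{B\backslash Z}h=\int_Z\theta h,$$
where $\theta\geq0$ is any function whose $B$-translates sum to $1$ on $Z$. This does not depend on $\theta$, provided that $h\geq0$, or that $h$ is bounded and $B\backslash Z$ is compact.

We need two standard facts about the von Neumann trace $\tr_B$ and dimension $\dim_B$ (see \cite{Atiyah} and \cite[Chapter 1]{Luck}). First, the closed span of the $B$-translates of $k$ vectors has $B$-dimension at most $k$. Second, if $F$ is $B$-invariant and $T:F\to L^2(Z)$ is bounded and $B$-equivariant, then
\begin{equation}
\label{eq:trace}
\tr_B(T^*T)=\tr_B(TT^*)=\int_{B\backslash Z}\sum_j(Tu_j)^2.
\end{equation}
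In particular, $\dim_BF=\int_{B\backslash X}\rho_F$.

\subsection{The boundary term along a wall.}

Fix $s\in S$, and let $\nn$ be the unit normal along $X^s$ pointing out of $Y$. By Lemma \ref{lemma:elliptic} and the trace theorem, $u\mapsto u|_{X^s}$ and $u\mapsto\partial_\nn u$ are bounded $A_s$-equivariant maps $\E\to L^2(X^s)$.

\begin{lemma}[Compare \cite{Friedlander}]
\label{lemma:single}
For every $u\in\E$,
$$\Big|\int_{X^s}u\,\partial_\nn u\Big|\leq\eps\|u\|^2.$$
\end{lemma}
\begin{proof}
Put $u^\pm=\frac12(u\pm u\circ s)$ and $f^\pm=(H-\lambda)u^\pm$. The functions $u^\pm$ are orthogonal, and they lie in $\E$ because $s$ commutes with $H$. On $X^s$ we have $u^-=0$ and $\partial_\nn u^+=0$. Green's formula holds on $X-P_s$ for functions in $W^{2,2}(X)$, as those with compact support are dense. It gives
\begin{align*}
\int_{X^s}u\,\partial_\nn u&=\int_{X^s}\big(u^+\partial_\nn u^--u^-\partial_\nn u^+\big)\\
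&=\int_{X-P_s}\big(u^+\Delta u^--u^-\Delta u^+\big)=\int_{X-P_s}\big(u^-f^+-u^+f^-\big).
\end{align*}
By \eqref{eq:almost}, the last integral has absolute value at most $2\eps\|u^+\|\|u^-\|\leq\eps\|u\|^2$.
\end{proof}

We need a version of Lemma \ref{lemma:single} for a whole subspace, whose $A_s$-dimension may be infinite.

\begin{lemma}
\label{lemma:wall}
For every closed $A_s$-invariant subspace $F\subset\E$,
$$\Big|\int_{A_s\backslash X^s}\langle J_F,\nn\rangle\Big|\leq C\eps^{1/n}.$$
\end{lemma}
\begin{proof}
Put $\delta=\eps^{1/n}$. Since $A_s\backslash X^s$ is compact, there are $k\leq C\delta^{1-n}$ points of $X^s$ whose $A_s$-orbits together form a $\delta$-dense subset of $X^s$. Let $F''$ consist of the functions in $F$ which vanish on these orbits, and let $F'$ be its orthogonal complement in $F$. Then $J_F=J_{F'}+J_{F''}$.

By Lemma \ref{lemma:elliptic}, every $u\in F''$ satisfies $|u|\leq C\delta\|u\|$ on $X^s$. So \eqref{eq:sup} and \eqref{eq:bounds} give $|J_{F''}|\leq C\delta$ on $X^s$, and $F''$ contributes at most $C\delta$ to the integral.

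The space $F'$ is the closed span of the $A_s$-translates of the $k$ vectors which represent evaluation at the chosen points. Hence $\dim_{A_s}F'\leq k$. Define $T_\pm:F'\to L^2(X^s)$ by $T_\pm u=u\pm\partial_\nn u$. By \eqref{eq:trace},
$$4\int_{A_s\backslash X^s}\langle J_{F'},\nn\rangle=\tr_{A_s}(T_+^*T_+-T_-^*T_-).$$
The self-adjoint operator on the right has quadratic form $4\int_{X^s}u\,\partial_\nn u$, so its norm is at most $4\eps$ by Lemma \ref{lemma:single}. Its trace therefore has absolute value at most $4\eps k$. Thus $F'$ contributes at most $\eps k\leq C\eps\delta^{1-n}=C\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mirror}.}

We first show that $\E$ is small on $Y$, up to a subspace of bounded $A$-dimension.

\begin{lemma}
\label{lemma:small}
There is a number $N$, independent of $\lambda$ and $\eps$, and a closed $A$-invariant subspace $F\subset\E$ such that
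$$\int_{A\backslash X}(\rho_\E-\rho_F)\leq N\qquad\text{and}\qquad\int_{A\backslash Y}\rho_F\leq C\eps^{1/n}.$$
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:chamber}(ii), there is a smooth compactly supported function $\kappa$ on $Y$ with $\sum_{a\in A}\kappa^2\circ a=1$. Set
$$b=\sup_Y\sum_{a\in A}|\nabla\kappa|^2\circ a,\qquad L=\sup|V|+\Lambda,\qquad\eta=\frac{1}{2L+2b+3}.$$
Let $\mathcal{H}$ be the space of functions in $W^{1,2}(Y)$ which vanish outside the support of $\kappa$. By Rellich's theorem, the unit ball of $\mathcal{H}$ has a finite $\sqrt\eta$-net $z_1,\dots,z_N$ in $L^2(Y)$. If $v$ lies in this ball and is $L^2$-orthogonal to every $z_i$, then $\|v\|_{L^2}\leq\|v-z_i\|_{L^2}\leq\sqrt\eta$ for some $i$. By homogeneity,
\begin{equation}
\label{eq:rellich}
\int_Yv^2\leq\eta\int_Y\big(|\nabla v|^2+v^2\big)\quad\text{for all } v\in\mathcal{H}\text{ orthogonal to } z_1,\dots,z_N.
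\end{equation}

Extend each $\kappa z_i$ by zero to $X$, and let $F$ consist of the elements of $\E$ which are orthogonal to all $A$-translates of these $N$ functions. The orthogonal complement of $F$ in $\E$ is generated over $A$ by their projections to $\E$. So it has $A$-dimension at most $N$, which is the first inequality.

Put $m=\int_{A\backslash Y}\rho_F$ and $e=\int_{A\backslash Y}e_F$. Both are finite by \eqref{eq:bounds}. Let $(u_j)$ be an orthonormal basis of $F$. Apply \eqref{eq:rellich} to $v=\kappa u_j$ and sum over $j$. Since
$$|\nabla(\kappa u_j)|^2\leq2\kappa^2|\nabla u_j|^2+2|\nabla\kappa|^2u_j^2\qquad\text{and}\qquad\int_Y|\nabla\kappa|^2\rho_F\leq bm,$$
we get $m\leq\eta(2e+(2b+1)m)$. This says that $e\geq(L+1)m$, and therefore
\begin{equation}
\label{eq:positive}
m\leq\int_Y\kappa^2\big(e_F+(V-\lambda)\rho_F\big).
\end{equation}

Next, multiply the equation $(H-\lambda)u_j=f_j$ by $\kappa^2u_j$, integrate by parts over $Y$, and sum over $j$. The result is
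\begin{equation}
\label{eq:green}
\int_Y\kappa^2\big(e_F+(V-\lambda)\rho_F\big)=\int_Y\kappa^2\sum_ju_jf_j-\int_Y\langle\nabla\kappa^2,J_F\rangle+\int_{\partial Y}\kappa^2\langle J_F,\nn\rangle.
\end{equation}
The first term on the right is at most $C\eps$ by \eqref{eq:bounds}. The second vanishes, because the $A$-invariance of $J_F$ gives
$$\int_Y\langle\nabla\kappa^2,J_F\rangle=\sum_{a\in A}\int_Y(\kappa^2\circ a)\langle\nabla\kappa^2,J_F\rangle=\int_Y\kappa^2\Big\langle\nabla\sum_{a\in A}\kappa^2\circ a^{-1},J_F\Big\rangle=0.$$
The third is the integral of $\langle J_F,\nn\rangle$ over $A\backslash\partial Y$. By Lemma \ref{lemma:chamber}(ii), it is a finite sum of integrals over quotients $A_s\backslash X^s$, one for each orbit of boundary components. By Lemma \ref{lemma:wall} it is at most $C\eps^{1/n}$. Now \eqref{eq:positive} and \eqref{eq:green} give $m\leq C\eps^{1/n}$.
\end{proof}

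\begin{proof}[Proof of Theorem \ref{thm:mirror}]
By Lemma \ref{lemma:chamber}, $|S|\geq2$. Choose $S_0\subset S$ with $\min(|S|,3)$ elements, and let $\mathcal{B}_\ell$ be the set of elements of $W(r)$ which are products of at most $\ell$ elements of $S_0$. By Lemma \ref{lemma:chamber}(iii), the cosets $Aw$, $w\in\mathcal{B}_\ell$, are distinct. Furthermore $|\mathcal{B}_\ell|\geq2\ell+1$, and $|\mathcal{B}_\ell|\geq2^\ell$ if $W(r)$ is not virtually cyclic.

Let $\theta\geq0$ be a compactly supported function on $X$ whose $G$-translates sum to $1$. Let $\omega$ be a small ball in the interior of $Y$ on which $\kappa^2$ is bounded away from zero. Choose a compact set $K$ containing the support of $\theta$, the ball $\omega$, and the balls $s\omega$ for $s\in S_0$. Choose a connected, relatively compact open set $U\supset K$, and let $\alpha$ be the exponent of Theorem \ref{thm:smallness}. None of these choices depends on $\lambda$ or $\eps$.

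Let $F$ be the subspace of Lemma \ref{lemma:small}, with orthonormal basis $(u_j)$, and let $g\in G$. Apply Theorem \ref{thm:smallness} to each $u_j\circ g$, square, and sum over $j$. By H\"older's inequality and \eqref{eq:bounds},
\begin{equation}
\label{eq:step}
\int_{gK}\rho_F\leq C_0\Big(\int_{g\omega}\rho_F+\eps^2\Big)^{\alpha},
\end{equation}
with $C_0$ independent of $g$, $\lambda$ and $\eps$. By Lemma \ref{lemma:small} and the choice of $\omega$, we have $\int_\omega\rho_F\leq C_1\eps^{1/n}$ for some constant $C_1$. Enlarge $C_1$ so that $C_1\geq1$ and $C_0(2C_1)^\alpha\leq C_1$. Since $\omega\subset K$ and $ws\omega\subset wK$ for $s\in S_0$, induction on $\ell$ using \eqref{eq:step} gives
\begin{equation}
\label{eq:far}
\int_{wK}\rho_F\leq C_1\eps^{\alpha^{\ell+1}/n}\quad\text{for all } w\in\mathcal{B}_\ell.
\end{equation}

Extend $\mathcal{B}_\ell$ to a set of representatives $g$ for the cosets $Ag$ in $G$. The $A$-translates of $\sum_g\theta\circ g^{-1}$ sum to $1$, and $\rho_\E-\rho_F\geq0$. So Lemma \ref{lemma:small} gives
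$$\sum_{w\in\mathcal{B}_\ell}\int_X(\theta\circ w^{-1})(\rho_\E-\rho_F)\leq N.$$
The function $\rho_\E$ is $G$-invariant and $[G:\Gamma]=2$, so
$$\int_X(\theta\circ w^{-1})\rho_\E=\dim_G\E=\tfrac12\nu([\lambda-\eps,\lambda+\eps]).$$
The function $\theta\circ w^{-1}$ is at most $1$ and is supported in $wK$. Writing $t=\log(1/\eps)$, we conclude from \eqref{eq:far} that for every $\ell\geq0$,
$$\nu([\lambda-\eps,\lambda+\eps])\leq\frac{2N}{|\mathcal{B}_\ell|}+2C_1\exp\Big(-\frac{\alpha^{\ell+1}t}{n}\Big).$$

For $\eps\leq\frac1{10}$, take $\ell$ to be the integer part of $\log t/(2\log(1/\alpha))$. Then $\alpha^\ell\geq t^{-1/2}$, and the second term is at most $2C_1\exp(-\alpha\sqrt t/n)$. The first term is at most $C/\log t$, which proves \eqref{eq:loglog}. If $W(r)$ is not virtually cyclic, the first term is at most $4Nt^{-\beta}$ with $\beta=\log2/(2\log(1/\alpha))$, which proves \eqref{eq:log}.

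Letting $\eps\to0$ shows that $\ker(H-\lambda)$ has von Neumann dimension zero. Hence it is zero.
\end{proof}

\begin{remark}
None of the following three restrictions can be dropped. First, the mirror must not centralize $\Gamma$. Indeed, if the Laplacian of $X$ has an eigenvalue, as in \cite{KOS}, then so does that of $X\times S^2$, although reflection in the equator of $S^2$ is a mirror. Second, the operator must act on functions, since $\mathbb{H}^2$ has both cocompact reflection groups and nonzero $L^2$-harmonic $1$-forms. Third, for $n\geq3$ the Lipschitz condition cannot be replaced by a H\"older condition, because Filonov's compactly supported solution \cite{Filonov} can be placed in a small ball with disjoint translates.
\end{remark}

\subsection{Proof of Theorem \ref{thm:coxeter}.}

Let $r_1,\dots,r_k$ be reflections of $X$ which form a set of Coxeter generators for $W$. Let $\Gamma$ be a torsion-free normal subgroup of finite index. It acts freely and cocompactly on $X$, and each $r_i$ is a mirror of $H$. The center of a finitely generated Coxeter group is finite, so no nontrivial element of $\Gamma$ commutes with all of the $r_i$. As $\Gamma$ is infinite, some $r_i$ does not centralize $\Gamma$. By Theorem \ref{thm:mirror}, $H$ has no eigenvalues.

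If some $W(r_i)$ is not virtually cyclic, then Theorem \ref{thm:mirror} also gives \eqref{eq:log}. Otherwise, by Lemma \ref{lemma:chamber}(iii), each $W(r_i)$ has order two or is infinite dihedral, and so its automorphism group is trivial or infinite dihedral. Conjugation defines a homomorphism
$$\Gamma\longrightarrow\prod_{i=1}^k\operatorname{Aut}(W(r_i)).$$
Its kernel commutes with every $r_i$ and is therefore trivial. In this case $\Gamma$, and hence $W$, is virtually abelian.\qed

\end{document}
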